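\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{df}{Definition}[section]
\newtheorem{pr}[df]{Proposition}
\newtheorem{Th}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\bigskip}
\newcommand{\x}{\bm{x}}
\newcommand{\vv}{\bm{v}}
\newcommand{\bb}{\bm{b}}
\newcommand{\Q}{\bm{Q}}
\newcommand{\G}{\bm{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\bf A Short Proof of Solvability for a Vortex Filament\\
with Axial Flow in the Half Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Aiki and Iguchi on the unique solvability of
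initial-boundary value problems for a vortex filament with axial flow. In a parallel frame,
one weighted energy identity and one contraction argument cover both directions of the flow
and all orders of regularity. The proof also gives continuity in time in the highest norm.
\end{abstract}

\section{Introduction}

This paper gives a short proof that the two initial-boundary value problems below have unique
solutions locally in time. When $\alpha<0$, the problem is
\begin{equation}\label{neg}
\left\{\begin{array}{ll}
\x_t=\x_s\times\x_{ss}+\alpha\big\{\x_{sss}+\frac32\x_{ss}\times(\x_s\times\x_{ss})\big\},
 & s>0,\ t>0,\\
\x(s,0)=\x_0(s), & s>0,\\
\x_{ss}(0,t)=\bm0, & t>0,
\end{array}\right.
\end{equation}
and when $\alpha>0$, it is
\begin{equation}\label{pos}
\left\{\begin{array}{ll}
\x_t=\x_s\times\x_{ss}+\alpha\big\{\x_{sss}+\frac32\x_{ss}\times(\x_s\times\x_{ss})\big\},
 & s>0,\ t>0,\\
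\x(s,0)=\x_0(s), & s>0,\\
\x_s(0,t)=\bm e_3,\quad \x_{ss}(0,t)=\bm0, & t>0.
\end{array}\right.
\end{equation}
The curve $\x(\cdot,t)$ in $\mathbf R^3$ represents a vortex filament, $s$ is its arc length,
and $\bm e_3=(0,0,1)$. The constant $\alpha\neq0$ measures the axial flow. For the derivation
of the equation, see Fukumoto and Miyazaki \cite{FM}.

The Cauchy problem was solved by Nishiyama and Tani \cite{NT}. Problems (\ref{neg}) and
(\ref{pos}) were solved by Aiki and Iguchi \cite{AI}, and we know of no other proof of their
theorems. They add a viscosity term, correct the initial datum to restore the compatibility
conditions, and iterate on a linear parabolic-dispersive system whose theory occupies a separate
paper \cite{AIlin}. They then remove the viscosity by nonlinear energy estimates of every order,
with a different argument for each sign of $\alpha$.

It is remarked in \cite{AI} that the problems can be transformed into problems for the Hirota
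equation, but that route is not taken there. We take it here. The transformation is due to
Hasimoto \cite{Ha} for $\alpha=0$, and appears in \cite{FM} for $\alpha\neq0$. Koiso \cite{Ko}
gave the version with a parallel frame, which allows the curvature to vanish. Onodera \cite{On}
carried it out for third order flows, and Aiki \cite{Ai} for filaments with end points and
$\alpha=0$.

Several results are known for equations of Hirota type on the half line; see, for instance,
Guo and Wu \cite{GW}. Alk{\i}n, Mantzavinos, and \"Ozsar{\i} \cite{AMO1,AMO2} treat power
nonlinearities without derivatives, under Dirichlet or Dirichlet and Neumann conditions.
The work closest to our linear estimates is that of Faminskii \cite{Fa}, who uses weighted energy
identities to construct global weak solutions of a class of Dirichlet problems that contains
(\ref{hir}) below with $\alpha<0$. Our proof does not rely on any of these results.

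In terms of the tangent vector $\vv:=\x_s$, the equation becomes
\begin{equation}\label{veq}
\vv_t=\G(\vv)_s,\qquad
\G(\vv):=\vv\times\vv_s+\alpha\big\{\vv_{ss}+\tfrac32\vv_s\times(\vv\times\vv_s)\big\}.
\end{equation}
The components of $\vv_s$ in a parallel frame form a complex function $q$, for which the problems
read
\begin{equation}\label{hir}
\left\{\begin{array}{ll}
q_t=Lq+N(q), & s>0,\ t>0,\\
q(s,0)=q_0(s), & s>0,\\
q(0,t)=0, & t>0,\\
(\alpha q_{ss}+\ii q_s)(0,t)=0, & t>0\quad(\mbox{imposed only if }\alpha>0),
\end{array}\right.
\end{equation}
where
\[
L:=\alpha\partial_s^3+\ii\partial_s^2,\qquad
N(f,g,h):=\tfrac12 f\bar g\,(3\alpha h_s+\ii h),\qquad N(q):=N(q,q,q).
\]
Two difficulties survive the transformation. The first is that $N$ loses a derivative.
We regain it by the local smoothing effect of Kato \cite{Ka} and Kruzhkov and Faminskii \cite{KF},
paired with a maximal function estimate. This pairing is the scheme of Kenig, Ponce, and Vega
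\cite{KPV}, which Colliander and Kenig \cite{CK} used on the half line. At our level of
regularity, both estimates follow from a single integration by parts, identity (\ref{id}).
The second difficulty is to reach all orders of regularity on a fixed time interval.
For this we differentiate only in $t$, which preserves the boundary conditions, and give
$\partial_t^jq$ the weight $\varepsilon^j/j!$, as in the classical method of majorants.
The lowest order estimates then hold at every order with the same constants. As a result,
no regularization, correction of the datum, or higher order energy estimate is needed.

The rest of the paper is arranged as follows. Section 2 fixes the notation and states the
theorems. Section 3 describes the transformation and transfers the compatibility conditions.
Section 4 treats the linear problem, and Section 5 solves (\ref{hir}). Section 6 returns to the
filament and proves the theorems.

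\section{Function Spaces and Main Theorems}

We write $H^l$ for the Sobolev space $H^l(\mathbf R_+)$ of scalar, vector, or matrix valued
functions, and $\|\cdot\|_l$ for its norm. The norm and the Hermitian inner product of $L^2=H^0$
are $\|\cdot\|$ and $(\cdot,\cdot)$. The dot product is extended bilinearly to $\mathbf C^3$.
We put $I_n:=(n,n+1)$ for $n=0,1,2,\ldots$. Constants $C$ may depend on $\alpha$ and on Sobolev
indices, but not on $n$ or $T$. The compatibility conditions are those of \cite{AI}, and are
recalled in Definition \ref{cc}.

\begin{Th}\label{Tpos}{\rm (The case $\alpha>0$)}
Let $k\geq1$ be an integer. Assume that $|\x_{0s}|=1$, that $\x_{0ss}\in H^{2+3k}$, and that the
compatibility conditions hold up to order $k$. Then for some $T>0$, depending only on $\alpha$ and
a bound for $\|\x_{0ss}\|_2$, problem {\rm(\ref{pos})} has a solution with $|\x_s|=1$ and
\[
\x_{ss}\in\bigcap_{j=0}^kC^j\big([0,T];H^{2+3(k-j)}\big).
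\]
It is the only solution with $|\x_s|=1$ and
$\x_{ss}\in\bigcap_{j=0}^kW^{j,\infty}(0,T;H^{2+3(k-j)})$.
\end{Th}

\begin{Th}\label{Tneg}{\rm (The case $\alpha<0$)}
Let $k\geq1$ be an integer. Assume that $|\x_{0s}|=1$, that $\x_{0ss}\in H^{1+3k}$, and that the
compatibility conditions hold up to order $k$. Then for some $T>0$, depending only on $\alpha$ and
a bound for $\|\x_{0ss}\|_1$, problem {\rm(\ref{neg})} has a solution with $|\x_s|=1$ and
\[
\x_{ss}\in\bigcap_{j=0}^kC^j\big([0,T];H^{1+3(k-j)}\big).
\]
It is the only solution with $|\x_s|=1$ and
$\x_{ss}\in\bigcap_{j=0}^kW^{j,\infty}(0,T;H^{1+3(k-j)})$.
\end{Th}

These contain Theorems 2.1 and 2.2 of \cite{AI}.\footnote{We correct two misprints in the
statements of the arXiv version. The spatial index is printed with $3j$ in place of $3(k-j)$,
which would force the datum to be smoother than assumed; the intended index appears at the end of
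Section 6.3 there. Also, Theorem 2.2 there points to the compatibility conditions of the viscous
problem, whereas its proof starts from those of the problem without viscosity.}
They add the continuity in time in the highest norm, which is left open in \cite[Section 5.3]{AI}.
Moreover, for $\alpha<0$ the existence time in \cite{AI} depends on $\|\x_{0ss}\|_3$.

To treat the two cases together, we set
\[
m:=1,\quad K:=\partial_s\quad\mbox{if }\alpha<0,\qquad\qquad
m:=2,\quad K:=\alpha\partial_s^2+\ii\partial_s\quad\mbox{if }\alpha>0,
\]
and define
\[
X:=\{u\in H^m;\ u(0)=0\},\qquad
\cD:=\{u\in X\cap H^{m+3};\ Lu\in X,\mbox{ and }(Ku)(0)=0\mbox{ if }\alpha>0\}.
\]
These are closed subspaces of $H^m$ and $H^{m+3}$. Finally, $Y_T$ is the Banach space of all
$u\in C([0,T];X)$ with finite norm
\[
\|u\|_{Y_T}:=\sup_{0\le t\le T}\|u(t)\|_m+\sup_n\|u\|_{L^2(0,T;H^{m+1}(I_n))}
+\Big(\sum_n\|u\|^4_{L^\infty(I_n\times(0,T))}\Big)^{1/4}.
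\]

\section{Transformed Problem and its Compatibility Conditions}

\subsection{The Parallel Frame}

A frame is a matrix $F\in SO(3)$, whose columns we call $\vv,\bb_1,\bb_2$. Put
$\bb:=\bb_1+\ii\bb_2$. For $z=z_1+\ii z_2\in\mathbf C$ and $\theta\in\mathbf R$, put
\[
[z]:=z_1\bb_1+z_2\bb_2,\qquad
\Omega(z,\theta):=\begin{pmatrix}0&-z_1&-z_2\\ z_1&0&-\theta\\ z_2&\theta&0\end{pmatrix}.
\]
Then $[z]\cdot\bb=z$ and $\vv\times[z]=[\ii z]$. If $\vv(s)$ is a $C^1$ curve on the unit sphere,
the linear equation $\bb_s=-(\vv_s\cdot\bb)\vv$ preserves orthonormality. So it extends any frame
with first column $\vv(0)$ to a frame along the curve, which satisfies
\begin{equation}\label{Fs}
F_s=F\Omega(q,0),\qquad q=\vv_s\cdot\bb .
\end{equation}
We call this extension parallel transport.

\begin{lm}\label{reg}
Assume {\rm(\ref{Fs})} and let $l\geq0$. If $\vv_s\in H^l$, then $q\in H^l$, and $\|q\|_l$ is
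bounded by an increasing function of $\|\vv_s\|_l$. If $F\in C([0,T];L^\infty)$ and
$q\in C([0,T];H^l)$, then $F_s\in C([0,T];H^l)$.
\end{lm}

\begin{pf}
The case $l=0$ is clear because $F$ is bounded. For $l\geq1$, use induction, applying
$\|fg\|_l\le C(\|f\|_{L^\infty}+\|f_s\|_{l-1})\|g\|_l$ to both formulas in (\ref{Fs}), with $f$ an
entry of $F$.
\end{pf}

We now record the identities behind (\ref{hir}). Set
\[
P(q):=\alpha q_{ss}+\ii q_s+\tfrac\alpha2|q|^2q,\qquad
\Theta(q):=-\tfrac12|q|^2-\alpha\Im(\bar qq_s).
\]
Under (\ref{Fs}) we have $\vv_s=[q]$ and $[z]_s=[z_s]-\Re(\bar qz)\vv$. Hence
$\G(\vv)=[\alpha q_s+\ii q]+\frac\alpha2|q|^2\vv$, and one more differentiation gives
\begin{equation}\label{GP}
\G(\vv)_s=[P(q)].
\end{equation}
Next, for arbitrary functions $q,p,\theta$ of $(s,t)$, the matrices $U=\Omega(q,0)$ and
$V=\Omega(p,\theta)$ satisfy
\begin{equation}\label{curv}
U_t-V_s+VU-UV=\Omega\big(q_t-p_s+\ii\theta q,\ -\theta_s-\Im(\bar qp)\big).
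\end{equation}
If $F_s=FU$ and $F_t=FV$, the left-hand side is $F^{-1}\{(F_s)_t-(F_t)_s\}$. Finally, direct
differentiation and $2\ii\Im(\bar qq_s)q=|q|^2q_s-q^2\bar q_s$ give
\begin{equation}\label{alg}
P(q)_s-\ii\Theta(q)q=Lq+N(q),\qquad \Theta(q)_s=-\Im\big(\bar qP(q)\big).
\end{equation}
So for $p=P(q)$ and $\theta=\Theta(q)$, the matrix (\ref{curv}) vanishes exactly when
$q_t=Lq+N(q)$.

\subsection{Compatibility Conditions}

Following \cite{AI}, define the formal time derivatives of $\vv$ by $\Q_0(\vv):=\vv$ and
\begin{align*}
\Q_1(\vv)&:=\vv\times\vv_{ss}+\alpha\big\{\vv_{sss}+3\vv_{ss}\times(\vv\times\vv_s)
-\tfrac32|\vv_s|^2\vv_s\big\},\\
\Q_{j+1}(\vv)&:=\frac{\mathrm d}{\mathrm d\tau}\Q_j\big(\vv+\tau\Q_1(\vv)\big)\Big|_{\tau=0}.
\end{align*}
If $|\vv|=1$, then $\Q_1(\vv)=\G(\vv)_s$, since both equal
$\vv\times\vv_{ss}+\alpha\{\vv_{sss}+3(\vv_s\cdot\vv_{ss})\vv+\frac32|\vv_s|^2\vv_s\}$.

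\begin{df}\label{cc}
Let $\vv_0=\x_{0s}$ be a unit vector field with $\vv_{0s}\in H^{m+3k}$. The compatibility
conditions up to order $k$ are
\[
\big(\partial_s\Q_j(\vv_0)\big)(0)=\bm0\quad(0\le j\le k),
\]
together with $\vv_0(0)=\bm e_3$ and $\big(\Q_j(\vv_0)\big)(0)=\bm0$ $(1\le j\le k)$ when
$\alpha>0$.
\end{df}

For $q_0\in H^{m+3k}$, the formal time derivatives $q_j\in H^{m+3(k-j)}$ for (\ref{hir}) are
given by
\begin{equation}\label{qj}
q_{j+1}:=Lq_j+\sum_{a+b+c=j}\frac{j!}{a!\,b!\,c!}N(q_a,q_b,q_c)\qquad(0\le j<k).
\end{equation}

\begin{lm}\label{transfer}
Let $\vv_0$ satisfy the conditions of Definition {\rm\ref{cc}}. Let $F_0$ be a frame along $\vv_0$
obtained by parallel transport, and let $q_0\in H^{m+3k}$ be given by {\rm(\ref{Fs})}. Then
\begin{equation}\label{ccq}
q_0,\ldots,q_{k-1}\in\cD,\qquad q_k\in X.
\end{equation}
\end{lm}

\begin{pf}
Regard $F\in SO(3)$ and $q,q_s,q_{ss},\ldots$ as independent variables. On polynomial functions of
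these variables and their conjugates, $\partial_s$ acts as a derivation, with
$\partial_sF=F\Omega(q,0)$. Define a second real derivation, the formal time derivative, by
\[
DF:=F\Omega\big(P(q),\Theta(q)\big),\qquad D\partial_s^lq:=\partial_s^l\big(Lq+N(q)\big).
\]
Both are well defined, because $F\Omega$ is tangent to $SO(3)$. They commute on $\partial_s^lq$ by
definition, and on $F$ by (\ref{curv}) and (\ref{alg}). Hence they commute.
By (\ref{GP}), $D\vv=[P(q)]=\Q_1(\vv)$, and so $D^j\vv=\Q_j(\vv)$ by the chain rule.
Applying $D^j$ to $q=\vv_s\cdot\bb$ and $P(q)=D\vv\cdot\bb$, we find
\[
D^jq=\sum_{l=0}^j\binom jl\partial_s\Q_l(\vv)\cdot D^{j-l}\bb,\qquad
D^jP(q)=\sum_{l=0}^j\binom jl\Q_{l+1}(\vv)\cdot D^{j-l}\bb .
\]
Substitute $(F_0,q_0)$ in the first identity for $j\le k$, and in the second for $j<k$.
At most $3k$ derivatives of $q_0$ occur, and these are continuous up to $s=0$.
Since $D^jq$ becomes $q_j$, the first identity gives $q_j(0)=0$ for $j\le k$.
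Then (\ref{qj}) gives $(Lq_j)(0)=0$ for $j<k$. If $\alpha>0$ and $j<k$, the second identity
shows that $D^jP(q)=Kq_j+\frac\alpha2D^j(|q|^2q)$ vanishes at $s=0$. The cubic term vanishes
there because $q_0,\ldots,q_j$ do. Thus $(Kq_j)(0)=0$.
\end{pf}

\section{Existence Theorem for the Linear Problem}

\subsection{A Weighted Identity}

For $z\in H^3$ we have $2\Re(\bar zLz)=J_s$, where
\[
J:=2\Re\big(\bar z(\alpha z_{ss}+\ii z_s)\big)-\alpha|z_s|^2
=\alpha(|z|^2)_{ss}-3\alpha|z_s|^2-2\Im(\bar zz_s).
\]
Suppose that
\begin{equation}\label{bz}
\bar z(\alpha z_{ss}+\ii z_s)=0\quad\mbox{at }s=0,
\end{equation}
and let $w$ be a smooth real function with $w,w',w''$ bounded. Integrate $wJ_s$ by parts, using the
first form of $J$ at $s=0$ and the second in the integral. After one more integration by parts
in the term with $(|z|^2)_{ss}$, we obtain
\begin{equation}\label{id}
\begin{aligned}
2\Re(Lz,wz)={}&\alpha\big\{w|z_s|^2+2w'\Re(\bar zz_s)\big\}\big|_{s=0}\\
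&+\int_0^\infty\big\{3\alpha w'|z_s|^2+2\alpha w''\Re(\bar zz_s)+2w'\Im(\bar zz_s)\big\}\dd s.
\end{aligned}
\end{equation}
The operator $K$ was chosen so that \emph{for $u\in\cD$, both $z=u$ and $z=Ku$ satisfy}
(\ref{bz}). Indeed, $u(0)=0$. For $z=Ku$, the first factor in (\ref{bz}) vanishes if $\alpha>0$,
and the second factor is $(Lu)(0)=0$ if $\alpha<0$.

We use the weights
\[
w_n(s):=2-(\operatorname{sgn}\alpha)\tanh(s-n),\qquad \rho_n(s):=\cosh^{-2}(s-n).
\]
They satisfy $\alpha w_n'=-|\alpha|\rho_n$ and $\rho_n\le1\le w_n\le3$. Also
$|\rho_n'|+|\rho_n''|\le C\rho_n$, $\sum_n\rho_n\le C$, and $\rho_n\geq1/3$ on $I_n$.
The inner products
\[
\langle f,g\rangle_n:=(f,g)+(Kf,w_nKg)
\]
define norms on $X$ that are equivalent to $\|\cdot\|_m$, uniformly in $n$.

\begin{lm}
For $u\in\cD$ and all $n$,
\begin{gather}
2\Re\langle Lu,u\rangle_n+|\alpha|\int_0^\infty\rho_n|(Ku)_s|^2\dd s\le C\|u\|_m^2,\label{e1}\\
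2\Re(Lu,\rho_nu)\le C\rho_n(0)\|u\|_m^2+C\int_0^\infty\rho_n\big(|u|^2+|u_s|^2\big)\dd s.\label{e2}
\end{gather}
\end{lm}

\begin{pf}
We have $\alpha|u_s(0)|^2\le C\|u\|_m^2$, trivially if $\alpha<0$, and because $m=2$ if
$\alpha>0$. Hence (\ref{id}) with $(z,w)=(u,\rho_n)$ gives (\ref{e2}).

For (\ref{e1}), recall that $KL=LK$, and add the identities (\ref{id}) for $(z,w)=(u,1)$ and
$(z,w)=(Ku,w_n)$. By Young's inequality, the integral is at most
$-|\alpha|\int_0^\infty\rho_n|(Ku)_s|^2\dd s+C\|Ku\|^2$. If $\alpha>0$, then $Ku$ and $(Ku)_s=Lu$
vanish at $s=0$, so the boundary terms reduce to $\alpha|u_s(0)|^2$. If $\alpha<0$, they are
\[
\alpha\big\{|u_s|^2+w_n|u_{ss}|^2+2w_n'\Re(\bar u_su_{ss})\big\}\big|_{s=0},
\]
which is nonpositive since $|w_n'|\le1\le w_n$.
\end{pf}

\subsection{Existence and Estimate of the Solution}

We use two standard facts about a linear operator $A$ with domain $D(A)$ in a Hilbert space $E$.
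See \cite[Sections 1.4 and 4.2]{Pa} and \cite[Section 4.1]{CH}.
\begin{itemize}
\item[(S1)] (Lumer--Phillips) If $\Re\langle Au,u\rangle\le\omega\langle u,u\rangle$ on $D(A)$ and
$\lambda-A$ is onto for some $\lambda>\omega$, then $A$ is closed and densely defined, and generates
a $C_0$ semigroup $S(t)$.
\item[(S2)] For such $A$, and for $\varphi\in E$ and $f\in L^1(0,T;E)$, put
\[
\cS(\varphi,f)(t):=S(t)\varphi+\int_0^tS(t-\tau)f(\tau)\dd\tau .
\]
If $\varphi\in D(A)$ and $f\in W^{1,1}(0,T;E)$, then $u=\cS(\varphi,f)$ lies in
$C^1([0,T];E)\cap C([0,T];D(A))$, and $u_t=Au+f=\cS(A\varphi+f(0),f_t)$.
Conversely, a solution of $u_t=Au+f$ in $W^{1,1}(0,T;E)\cap L^1(0,T;D(A))$ equals $\cS(u(0),f)$.
\end{itemize}

\begin{Th}\label{lin}
The operator $L$ with domain $\cD$ generates a $C_0$ semigroup on $X$. There is a constant $C_1$
such that for $0<T\le1$,
\begin{equation}\label{linest}
\|\cS(\varphi,f)\|_{Y_T}\le C_1\big(\|\varphi\|_m+\|f\|_{L^1(0,T;X)}\big).
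\end{equation}
\end{Th}

\begin{pf}
Equip $X$ with $\langle\cdot,\cdot\rangle_0$. By (\ref{e1}) and (S1), the first assertion follows
once we solve $(\lambda-L)u=g$ in $\cD$ for $g\in X$ and large $\lambda>0$. Extend $g$ to
$H^m(\mathbf R)$. The symbol of $L$ is purely imaginary, so the Fourier transform gives a solution
in $H^{m+3}$. We may add to it multiples of $\mathrm e^{\mu s}$, where
$\alpha\mu^3+\ii\mu^2=\lambda$ and $\Re\mu<0$. As $\lambda\to\infty$, the three roots of this cubic,
divided by $\lambda^{1/3}$, tend to the cube roots of $1/\alpha$.
If $\alpha<0$, one root has negative real part, and we use it to arrange $u(0)=0$.
If $\alpha>0$, two distinct roots do. The values of $(\mathrm e^{\mu s},K\mathrm e^{\mu s})$ at
$s=0$ are $(1,\lambda/\mu)$, and these two vectors are independent. So we can arrange
$u(0)=(Ku)(0)=0$. In both cases $Lu=\lambda u-g\in X$, and hence $u\in\cD$.
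By the open mapping theorem, the graph norm on $\cD$ is equivalent to $\|\cdot\|_{m+3}$.

By density, it suffices to prove (\ref{linest}) for $\varphi\in\cD$ and $f\in C^1([0,T];X)$.
Put $u=\cS(\varphi,f)$ and $M=\|\varphi\|_m+\|f\|_{L^1(0,T;X)}$. The semigroup is bounded on
$[0,1]$, so $\sup_t\|u(t)\|_m\le CM$. Integrating
$\frac{\mathrm d}{\mathrm dt}\langle u,u\rangle_n=2\Re\langle Lu+f,u\rangle_n$ and using
(\ref{e1}), we get
\[
\int_0^T\!\!\int_{I_n}|(Ku)_s|^2\dd s\dd t\le CM^2.
\]
As $K$ has order $m$, this bounds the second term of $\|u\|_{Y_T}$. In the same way,
(\ref{e2}) gives
\[
\sup_t\,(u,\rho_nu)\le(\varphi,\rho_n\varphi)+C\rho_n(0)M^2
+C\int_0^T\!\!\int_0^\infty\rho_n\big(|u|^2+|u_s|^2+|u||f|\big)\dd s\dd t .
\]
Summing over $n$ yields $\sum_n\sup_t\|u\|^2_{L^2(I_n)}\le CM^2$. Since
$\|u\|^4_{L^\infty(I_n)}\le C\|u\|^2_{L^2(I_n)}\|u\|_1^2$, this bounds the third term.
\end{pf}

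\section{Construction of the Solution of the Transformed Problem}

\subsection{Estimate of the Nonlinear Term}

\begin{lm}
There is a constant $C_2$ such that
\begin{equation}\label{tri}
\|N(f,g,h)\|_{L^1(0,T;X)}\le C_2T^{1/2}\|f\|_{Y_T}\|g\|_{Y_T}\|h\|_{Y_T}.
\end{equation}
\end{lm}

\begin{pf}
The derivatives of $N(f,g,h)$ up to order $m$ are linear combinations of products
$\partial_s^af\,\partial_s^b\bar g\,\partial_s^ch$ with $l:=a+b+c\le m+1$. When $l\geq1$, we apply
to each factor the Gagliardo--Nirenberg inequality \cite{Ni}
\[
\|\partial_s^ju\|_{L^{2l/j}(I_n)}\le C\|u\|_{L^\infty(I_n)}^{1-j/l}\|u\|_{H^l(I_n)}^{j/l}
\qquad(0\le j\le l).
\]
The inequalities of H\"older and Young then give
\[
\|N(f,g,h)\|_{H^m(I_n)}\le
C\sum_{\rm cyc}\|f\|_{L^\infty(I_n)}\|g\|_{L^\infty(I_n)}\|h\|_{H^{m+1}(I_n)},
\]
where the sum is over the cyclic permutations of $f,g,h$. Square this, integrate in $t$, and sum
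over $n$. The term displayed contributes at most
\[
C\Big(\sum_n\|f\|^2_{L^\infty(I_n\times(0,T))}\|g\|^2_{L^\infty(I_n\times(0,T))}\Big)
\sup_n\|h\|^2_{L^2(0,T;H^{m+1}(I_n))}
\le C\|f\|_{Y_T}^2\|g\|_{Y_T}^2\|h\|_{Y_T}^2,
\]
and so do the other two. This bounds $N(f,g,h)$ in $L^2(0,T;H^m)$. It vanishes at $s=0$ because
$f$ does, and the Cauchy--Schwarz inequality in $t$ gives (\ref{tri}).
\end{pf}

\subsection{Existence and Uniqueness}

For $\varphi\in X\cap H^{m+1}$ independent of $t$, and for $u\in Y_T$, the definition of the norm
and the Sobolev inequality on $I_n$ give, after we enlarge $C_1$,
\begin{equation}\label{easy}
\|\varphi\|_{Y_T}\le C_1\|\varphi\|_m+T^{1/2}\|\varphi\|_{m+1},\qquad
\Big\|\int_0^tu(\tau)\dd\tau\Big\|_{Y_T}\le T\|u\|_{Y_T}.
\end{equation}

\begin{pr}\label{main}
Let $k\geq1$, and let $q_0\in H^{m+3k}$ satisfy {\rm(\ref{ccq})}. Choose $R>2C_1\|q_0\|_m$ and
$T\in(0,1]$ with $6C_1C_2T^{1/2}R^2\le1$. Then {\rm(\ref{hir})} has a solution
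$q\in\bigcap_{j=0}^kC^j([0,T];H^{m+3(k-j)})$.
On any interval $[0,T']$, there is at most one solution in
$L^\infty(0,T';H^{m+3})\cap W^{1,\infty}(0,T';H^m)$.
\end{pr}

\begin{pf}
For $\varepsilon>0$, let $B$ be the set of all $u\in C^k([0,T];X)$ such that
\[
\partial_t^ju|_{t=0}=q_j\quad(0\le j\le k),\qquad
\tn u:=\sum_{j=0}^k\frac{\varepsilon^j}{j!}\|\partial_t^ju\|_{Y_T}\le R .
\]
It is complete for the distance $\tn{u-\tilde u}$.

\smallskip
{\it Choice of $\varepsilon$.}
Define $g$ by $\partial_t^kg=S(t)q_k$ and $\partial_t^jg|_{t=0}=q_j$ for $j<k$.
By (\ref{linest}) and (\ref{easy}), $\partial_t^jg\in Y_T$ for $j\le k$. Take a smooth function
$\chi(t)$ with values in $[0,1]$, equal to $1$ near $0$ and to $0$ for $t\geq\delta$.
Since $g=q_0+\int_0^tg_t\dd\tau$, (\ref{easy}) gives
\[
\|\chi g\|_{Y_T}\le\|g\|_{Y_\delta}
\le C_1\|q_0\|_m+\delta^{1/2}\|q_0\|_{m+1}+\delta\|g_t\|_{Y_T}<R
\]
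for small $\delta$. Fix such a $\chi$, and then take $\varepsilon$ so small that
\[
\tn{\chi g}\le R,\qquad C_1\sum_{j=0}^k\frac{\varepsilon^j}{j!}\|q_j\|_m\le\frac R2 .
\]
In particular $\chi g\in B$, so $B$ is not empty.

\smallskip
{\it Contraction.}
For $u\in B$, put $\Phi(u):=\cS(q_0,N(u))$. The map $N:X^3\to L^2$ is bounded and trilinear over
$\mathbf R$. Hence $N(u)\in C^k([0,T];L^2)$, and
\begin{equation}\label{leib}
\frac{\varepsilon^j}{j!}\partial_t^jN(u)=\sum_{a+b+c=j}
N\Big(\frac{\varepsilon^a}{a!}\partial_t^au,\ \frac{\varepsilon^b}{b!}\partial_t^bu,\
\frac{\varepsilon^c}{c!}\partial_t^cu\Big).
\end{equation}
By (\ref{tri}), $N(u)\in W^{k,1}(0,T;X)$. By (\ref{qj}), $Lq_j+\partial_t^jN(u)|_{t=0}=q_{j+1}$ for
$j<k$. So (\ref{ccq}) allows us to apply (S2) $k$ times, with the result
\begin{equation}\label{Phi}
\Phi(u)\in C^k([0,T];X)\cap C^{k-1}([0,T];\cD),\qquad
\partial_t^j\Phi(u)=\cS\big(q_j,\partial_t^jN(u)\big)\quad(j\le k).
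\end{equation}
Now (\ref{linest}), (\ref{tri}), and (\ref{leib}) give
\[
\tn{\Phi(u)}\le\frac R2+C_1C_2T^{1/2}\tn u^3\le R .
\]
The same estimates, applied to
$N(u)-N(\tilde u)=N(u-\tilde u,u,u)+N(\tilde u,u-\tilde u,u)+N(\tilde u,\tilde u,u-\tilde u)$, give
\[
\tn{\Phi(u)-\Phi(\tilde u)}\le3C_1C_2T^{1/2}R^2\,\tn{u-\tilde u}\le\tfrac12\tn{u-\tilde u}.
\]
Thus $\Phi$ has a fixed point $q\in B$. By (S2) and (\ref{Phi}), $q$ solves (\ref{hir}).

\smallskip
{\it Regularity in $s$.}
By (\ref{Phi}), $q\in C^j([0,T];H^{m+3(k-j)})$ for $j=k$ and $j=k-1$. We descend in $j$.
Suppose that $q\in C^{j+1}([0,T];H^r)$ with $r\geq4$. If $q\in C^j([0,T];H^l)$ and
$r\le l\le r+2$, then
\[
\alpha q_{sss}=q_t-\ii q_{ss}-N(q)\in C^j([0,T];H^{l-2}),
\]
so $q\in C^j([0,T];H^{l+1})$. Taking $l=r,r+1,r+2$ in turn gives $q\in C^j([0,T];H^{r+3})$.

\smallskip
{\it Uniqueness.}
Let $q$ and $\tilde q$ be solutions in the stated class. Then $N(q)$ and $Lq=q_t-N(q)$ lie in
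$L^\infty(0,T';X)$. So $q\in L^\infty(0,T';\cD)$, and $q=\cS(q_0,N(q))$ by (S2). The same holds for
$\tilde q$, and for any other initial time. By (\ref{linest}), the $Y$-norms of $q$ and $\tilde q$
on all subintervals of length $\tau\le1$ have a common bound $R'$. As above,
\[
\|q-\tilde q\|_{Y_\tau}\le3C_1C_2\tau^{1/2}R'^2\|q-\tilde q\|_{Y_\tau}.
\]
Hence $q=\tilde q$ on $[0,\tau]$ for a $\tau$ depending only on $R'$, and finitely many such steps
cover $[0,T']$.
\end{pf}

\section{Construction of the Filament}

We now prove Theorems \ref{Tpos} and \ref{Tneg} together. Fix $F_0$ and $q_0$ as in
Lemma \ref{transfer}.

\subsection{Existence of Solution}

Let $q$ be the solution given by Proposition \ref{main}. By Lemma \ref{reg}, $T$ depends only on
$\alpha$ and a bound for $\|\x_{0ss}\|_m$. Put $U=\Omega(q,0)$ and $V=\Omega(P(q),\Theta(q))$.
Since $q\in C([0,T];H^4)\cap C^1([0,T];H^1)$, the matrices $U,U_t,V,V_s$ are bounded and
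continuous. Define $F(s,t)\in SO(3)$ by two linear ordinary differential equations: first solve
$F_t=FV$ along $s=0$, starting from $F_0(0)$, and then solve $F_s=FU$ for each $t$.
Then $F(\cdot,0)=F_0$. By differentiable dependence on the parameter $t$, $F$ is $C^1$ and has a
continuous mixed derivative. The matrix $Z:=F_t-FV$ vanishes at $s=0$, and by (\ref{curv}) and
(\ref{alg}),
\[
Z_s=ZU+F(U_t-V_s+VU-UV)=ZU .
\]
Hence $F_t=FV$ everywhere.

The first column $\vv$ of $F$ is therefore a unit vector field with $\vv_s=[q]$ and, by
(\ref{GP}), $\vv_t=[P(q)]=\G(\vv)_s$. At $s=0$ we have $q=0$, so $\vv_s=\bm0$. If $\alpha>0$, we
also have $P(q)=0$ there, so $\vv(0,t)=\vv_0(0)=\bm e_3$. Consequently
\begin{equation}\label{rec}
\x(s,t)=\x_0(s)+\int_0^t\G(\vv)(s,\tau)\dd\tau
\end{equation}
satisfies $\x_s=\vv$ and solves (\ref{neg}) or (\ref{pos}).

It remains to check the regularity. As $F_t$ is bounded, $F\in C([0,T];L^\infty)$, and
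Lemma \ref{reg} gives $\vv_s\in C([0,T];H^{m+3k})$. Together with $\vv_t\in C([0,T];L^2)$, this is
the case $j=0$ of
\[
\vv-\vv_0\in C^j\big([0,T];H^{m+1+3(k-j)}\big)\qquad(0\le j\le k).
\]
The other cases follow by induction from $\vv_t=\Q_1(\vv)$, because $\Q_1$ is a continuous
polynomial map from $\vv_0+H^{l+3}$ to $H^l$ for $1\le l\le m+3k-2$. Thus $\x_{ss}=\vv_s$ has the
stated regularity.

\subsection{Uniqueness of Solution}

Let $\x$ be any solution in the uniqueness class. Since $k\geq1$, the unit vector field $\vv=\x_s$
satisfies (\ref{veq}) and $\vv_s\in L^\infty(0,T;H^{m+3})\cap W^{1,\infty}(0,T;H^m)$.
By interpolation, $\vv_s,\ldots,\partial_s^4\vv$ are bounded and continuous in $(s,t)$.
By (\ref{veq}), so are $\vv$, $\vv_t$, and $\vv_{st}$.

Extend $F_0(0)$ by parallel transport, first along $t\mapsto\vv(0,t)$ and then along
$s\mapsto\vv(s,t)$. The resulting frame $F$ is $C^1$, has a continuous mixed derivative, and
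satisfies
\begin{equation}\label{sys}
F_s=F\Omega(q,0),\qquad F_t=F\Omega(p,\theta),\qquad F(\cdot,0)=F_0
\end{equation}
for some $q,p,\theta$ with $\theta(0,t)=0$. By (\ref{veq}) and (\ref{GP}), $p=P(q)$.
The boundary conditions for $\vv$ give $q(0,t)=0$, and also $p(0,t)=0$ if $\alpha>0$. These are
the boundary conditions of (\ref{hir}).

The mixed derivatives of $F$ agree, so the matrix (\ref{curv}) vanishes. By (\ref{alg}), its second
argument gives $\theta_s=\Theta(q)_s$. Hence $\theta=\Theta(q)$, as both vanish at $s=0$.
Its first argument then gives $q_t=Lq+N(q)$. We have $q\in L^\infty(0,T;H^{m+3})$ by
Lemma \ref{reg}, and so $q_t\in L^\infty(0,T;H^m)$. By Proposition \ref{main}, $q$ is determined by
$q_0$. Then (\ref{sys}) determines $F$, and (\ref{rec}) determines $\x$.
Theorems \ref{Tpos} and \ref{Tneg} are proved. \hfill$\Box$

\end{document}
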